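\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\CP}{{\mathbf P}^1}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\End}{{\mathcal E}nd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{construct}{Construction}

\title[Invariants of Higgs fields]
{Hilbert's fourteenth problem for Higgs fields on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the polynomials on the space of twisted Higgs fields of a vector
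bundle on the projective line that are invariant under the automorphisms of
the bundle. It has been conjectured that, for admissible splitting types with
distinct degrees, they are generated by the coefficients of the characteristic
polynomial. We show that this fails in rank five, and for almost all such types
in large rank. We also give splitting types whose ring of invariants is not
finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

The spectral construction \cite{Bea,BNR,Hit} identifies the conjugacy classes
of polynomial matrices having a given smooth spectral curve with line bundles
on that curve. Fix an integer $\ell\geq 1$ and a bundle
$$
  E=\O(d_1)\oplus\cdots\oplus\O(d_r),\qquad d_1\geq\cdots\geq d_r,
$$
on the complex projective line. The group $G=\Aut(E)$ acts by conjugation on
the vector space $V=H^0(\CP,\End(E)(\ell))$ of Higgs fields. The ring of
invariants $R=\C[V]^G$ contains the subring $R_0$ generated by the coefficients
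of the characteristic polynomial. One calls $E$ \emph{admissible} if
$d_a-d_{a+1}\leq\ell$ for all $a$. These are the bundles that carry a stable
Higgs field, see \cite{Ray1} and \cite[Proposition 2.1]{Ray2}. The line bundles
on a general spectral curve with direct image $E$ form a locus whose dimension
was determined by H.~Larson and S.~Vemulapalli \cite{LV}.

If all the $d_a$ are equal, then $G$ is reductive and $R$ is the classical ring
of invariants of $\ell+1$ matrices \cite{Pro}. In all other cases $G$ is not
reductive. The recent preprint \cite{Eq} shows that $R$ is finite over $R_0$
under an additional condition and a coprimality assumption, and that $R=R_0$
under a further irreducibility hypothesis. In its Section~10 it is asked whether
the conjectured equality holds for every admissible type with pairwise distinct
degrees, and whether $R$ remains finitely generated once the extra hypotheses
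are dropped. We answer both questions in the negative.

\begin{thm}\label{thm:intro}
\begin{enumerate}
\item For $\ell=3$ and $(d_a)=(10,7,6,3,0)$, the ring $R$ is not algebraic
over $R_0$. For each $\ell\geq2$, the same holds for a proportion of the
admissible types with distinct degrees that tends to $1$ as $r\to\infty$.
\item For $\ell=2$ and each $r\geq 11$ there is an admissible bundle of rank
$r$ for which $R$ is not Noetherian. An example is
$$
  (d_a)=(16,16,14,12,11,9,8,6,4,2,0).
$$
\end{enumerate}
\end{thm}

Rank and degree are coprime in both examples. Theorems \ref{thm:distinct} and
\ref{thm:notfg} give fuller statements. The second one also shows that the ring
of semi-invariants fails to be finitely generated already in rank $3$.

The new invariants are not given by explicit formulas. At a zero of a suitable
matrix entry the characteristic polynomial factors, which gives a point on the
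curve of $i$-element subsets of the fibres of the spectral cover. This extends
the coordinates of Jacobi and Mumford \cite{Mum}, and the curves in question are
among the associated covers studied by R.~Donagi \cite{Don}. Two zeros give a
point in a product of two such curves, and this point always avoids a certain
divisor. When the divisor is big, Riemann--Roch produces invariants. Such a use
of Riemann--Roch on a product of curves is familiar from P.~Vojta's work
\cite{Voj}. For infinite generation we use in addition a curve of
self-intersection zero, no multiple of which moves. This device goes back to
M.~Nagata \cite{Nag} and O.~Zariski \cite{Zar}; see also \cite{Tot}.

Section \ref{sec:prelim} introduces the relevant matrix entries and covers.
In Section \ref{sec:new} we construct the invariants (Proposition
\ref{prop:negative}) and treat distinct degrees. Section \ref{sec:repeated}
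deals with a repeated degree and with finite generation.

\section{Higgs fields and spectral covers}\label{sec:prelim}

Throughout, $E$ is admissible and $r\geq2$.

\subsection{Higgs fields and cuts}

Let $S_n=H^0(\CP,\O(n))$ be the space of binary forms of degree $n$. A Higgs
field is a matrix $\theta$ with $\theta_{ab}\in S_{\ell+d_a-d_b}$, and an
element of $G$ is an invertible matrix $g$ with $g_{ab}\in S_{d_a-d_b}$.
For $1\leq a<r$ put
$$
  \delta_a=d_a-d_{a+1},\qquad k_a=\ell-\delta_a,\qquad
  c_a=\theta_{a+1,a}\in S_{k_a}.
$$
Thus $0\leq k_a\leq\ell$. Let $F_a\subset E$ be the sum of the first $a$
summands, for $0\leq a\leq r$.

Let $B_n$ be the affine space of polynomials
$y^n+b_1y^{n-1}+\cdots+b_n$ with $b_m\in S_{m\ell}$, and put $B=B_r$.
The characteristic polynomial $P=\det(y-\theta)$ defines a morphism $V\to B$,
and $R_0$ is the image of $\C[B]$.

Let $V^+\subset V$ be the subspace where $\theta_{ab}=0$ for $a>b+1$. It is
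stable under the group $G^+\subset G$ of upper triangular matrices. We write
$(V',G')$ for either of the pairs $(V,G)$ and $(V^+,G^+)$. A function $f$ on
$V'$ has \emph{weight} $\chi$, a character of $G'$, if
$f(g\theta g^{-1})=\chi(g)f(\theta)$.

An index $1\leq i<r$ is a \emph{cut} of $(V',G')$ if
\begin{enumerate}
\item the entries $\theta_{ab}$ with $a>i\geq b$, other than $c_i$, vanish
on $V'$, and
\item $G'$ preserves $F_{i-1}$, $F_i$ and $F_{i+1}$.
\end{enumerate}
Every index is a cut of $(V^+,G^+)$. If the degrees are distinct, then $i$ is a
cut of $(V,G)$ exactly when
\begin{equation}\label{eq:cut}
  \delta_{i-1}+\delta_i>\ell\quad\text{and}\quad\delta_i+\delta_{i+1}>\ell,
\end{equation}
where a condition involving $\delta_0$ or $\delta_r$ is omitted.

At a cut, the coefficients of $c_i$ have weight
$\chi_i(g)=g_{i+1,i+1}/g_{ii}$. Let $P_i\in B_i$ be the characteristic
polynomial of the upper left $i\times i$ block of $\theta$. If $c_i(z)=0$, then
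$\theta(z)$ preserves the fibre of $F_i$. So $P_i(z,y)$ divides $P(z,y)$, and
it is unchanged when $\theta$ is conjugated by $G'$.

\begin{clm}\label{clm:dominant}
Let $P\in B$, and let $c_a\in S_{k_a}$ be non-zero forms whose product has no
multiple zero. Then there is a field in $V^+$ with characteristic polynomial
$P$ and subdiagonal entries $c_a$. In particular, the morphism
$V'\to B\times\prod_a S_{k_a}$ is dominant.
\end{clm}

\begin{proof}
For every zero $z$ of $c_m$ choose a monic factor $Q_z$ of $P(z,y)$ of degree
$m$. We first find $p_a\in B_a$, with $p_0=1$ and $p_r=P$, such that $Q_z$
divides $p_a(z,y)$ whenever $c_m(z)=0$ and $m\leq a$.

For $0<a<r$, this condition prescribes the values at $z$ of the coefficients of
$1,y,\ldots,y^{m-1}$ in terms of the values of the higher coefficients. We
choose the coefficient of $y^t$ for $t=a-1,\ldots,0$ in turn. It is a form of
degree $(a-t)\ell$, prescribed at the zeros of $c_{t+1}\cdots c_a$. There are
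at most $(a-t)\ell$ of these, so the choice is possible.

Now write
$$
  yp_{b-1}-p_b=\sum_{a\leq b}\beta_{ab}\,p_{a-1},\qquad
  \beta_{ab}\in S_{(b-a+1)\ell}.
$$
Let $c_m(z)=0$ with $m<b$. Then $\sum_{a\leq m}\beta_{ab}(z)p_{a-1}(z,y)$ is
divisible by $Q_z$ and has degree less than $m$. Hence $\beta_{ab}(z)=0$ for
$a\leq m$. It follows that $\theta_{ab}=\beta_{ab}/(c_a\cdots c_{b-1})$ is a
form of degree $\ell+d_a-d_b$ for $a\leq b$. Together with the $c_a$, these
forms define $\theta\in V^+$. It is the matrix of multiplication by $y$ modulo
$P$ in the basis $p_{a-1}/(c_1\cdots c_{a-1})$, so its characteristic
polynomial is $P$.
\end{proof}

\subsection{Covers attached to the spectral curve}

Let $\A_n\to\CP$ be the total space of $\O(\ell)\oplus\cdots\oplus\O(n\ell)$,
whose points we regard as monic polynomials of degree $n$ in $y$. Evaluation
$B\times\CP\to\A_r$ is a surjective map of vector bundles, hence smooth. For
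$1\leq i\leq j<r$ let
$$
  \Sigma_i\to B\times\CP,\qquad \Sigma_{ij}\to B\times\CP
$$
be the pull-backs of the multiplication maps
$$
  \A_i\times_{\CP}\A_{r-i}\to\A_r,\qquad
  \A_i\times_{\CP}\A_{j-i}\times_{\CP}\A_{r-j}\to\A_r.
$$
They are smooth over $\C$ and finite flat over $B\times\CP$. The scheme
$\Sigma_i$ parameterizes monic factors of degree $i$ of $P(z,y)$. In particular
$\Sigma_1$ is the universal spectral curve.

Let $K=\C(B)$, and let $C_i$ be the generic fibre of $\Sigma_i\to B$. It is a
smooth projective curve over $K$.

\begin{clm}\label{clm:monodromy}
Over $\overline K$, the cover $C_1\to\CP$ has $\ell r(r-1)$ branch points,
each with a transposition as local monodromy, and all the $C_i$ are connected.
\end{clm}

\begin{proof}
The discriminant hypersurface in $\A_r$ is reduced, and so is its pull-back to
$B\times\CP$. Thus the discriminant of the generic $P$, a form of degree
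$\ell r(r-1)$, has simple zeros. This gives the first statement. The direct
image of $\O_{C_1}$ is $\bigoplus_{m=0}^{r-1}\O(-m\ell)$, so $C_1$ is
connected. The monodromy group is therefore transitive and generated by
transpositions, hence is the symmetric group. The sheets of $C_i$ are the
$i$-element subsets of the sheets of $C_1$, and these are permuted
transitively.
\end{proof}

\section{The invariants in the case of distinct degrees}\label{sec:new}

The construction of this section applies to either pair $(V',G')$. We
specialize to distinct degrees in Theorem \ref{thm:distinct}.

Fix $1\leq i\leq j<r$. Write $z,z'$ for the two maps from the surface
$C_i\times_K C_j$ to $\CP$, and let $\Delta$ be the divisor $z=z'$. It is
reduced, and its sheets over $\CP$ are the pairs $(I,J)$ of subsets of
$\{1,\ldots,r\}$ of sizes $i$ and $j$. Sorting these by $s=|I\setminus J|$
gives a decomposition
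$$
  \Delta=\Delta_0+\Delta_1+\cdots+\Delta_e,\qquad e=\min(i,r-j)\geq1.
$$
It is defined over $K$, since $i-s$ is the degree of the greatest common
divisor of the two factors of $P(z,y)$. The curve $\Delta_0$ is the image of
the generic fibre of $\Sigma_{ij}\to B$. Put
$$
  W_{ij}=(C_i\times_K C_j)\setminus(\Delta_1\cup\cdots\cup\Delta_e).
$$
We will need the quadratic form in $u=(u_0,\ldots,u_e)$ given by
$$
  q_{ij}(u)=\sum_{s=0}^{e}\binom{j}{i-s}\binom{r-j}{s}
  \Big(2u_s^2-\ell(i-s)(r-j-s)(u_{s+1}-u_s)^2\Big).
$$
The term involving $u_{e+1}$ has coefficient zero.

\begin{clm}\label{clm:intersection}
We have $\big(\sum_s u_s\Delta_s\big)^2=\binom rj\,q_{ij}(u)$.
\end{clm}

\begin{proof}
We work over $\overline K$. The degree of $\Delta_s$ over $\CP$ is
$n_s=\binom rj\binom j{i-s}\binom{r-j}s$. As $\Delta$ is pulled back from the
diagonal of $\CP\times\CP$, we get $\Delta\cdot\Delta_s=2n_s$.

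The curve $\Delta$ is singular only where both $z$ and $z'$ ramify. Over a
branch point with transposition $(a\,b)$, such points correspond to pairs
$(I_0,J_0)$ of subsets of the other $r-2$ letters, of sizes $i-1$ and $j-1$.
There $\Delta$ has local equation $t^2=t'^2$. On one of the two branches the
same letter is added to $I_0$ and $J_0$, and on the other one different letters
are added. So the branches lie in $\Delta_s$ and $\Delta_{s+1}$, where
$s=|I_0\setminus J_0|$.

Let $N_s$ be the number of pairs $(I_0,J_0)$ with $|I_0\setminus J_0|=s$.
Counting sheets $(I,J)$ of $\Delta_s$ together with letters $a\in I\cap J$ and
$b\notin I\cup J$ gives $r(r-1)N_s=n_s(i-s)(r-j-s)$. By Claim
\ref{clm:monodromy},
$$
  \Delta_s\cdot\Delta_{s+1}=\ell\,n_s(i-s)(r-j-s),
$$
while $\Delta_s\cdot\Delta_{s'}=0$ for $|s-s'|\geq2$. It remains to use the
identity
$$
  \Big(\sum_su_s\Delta_s\Big)^2=\sum_su_s^2\,\Delta\cdot\Delta_s
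  -\sum_s(u_{s+1}-u_s)^2\,\Delta_s\cdot\Delta_{s+1}.
$$
\end{proof}

\begin{construct}\label{constr:rho}
Let $i\leq j$ be cuts of $(V',G')$ such that
\begin{equation}\label{eq:twozeros}
  k_i,k_j\geq1,\qquad\text{and}\quad k_i\geq 2\ \text{ if }\ i=j.
\end{equation}
\begin{enumerate}
\item Let $V^\circ\subset V'$ be the open set where the forms $c_i$ and $c_j$
are non-zero. Its complement has codimension at least $2$.
\item Let $\widetilde V\subset V^\circ\times\CP\times\CP$ consist of the
$(\theta,z,z')$ with $c_i(z)=c_j(z')=0$. If $i=j$, we require instead that
$c_i$ vanish on the divisor $z+z'$. Then $\widetilde V$ is open in a vector
bundle over $\CP\times\CP$, so it is smooth and irreducible. The projection
$\widetilde V\to V^\circ$ is $G'$-equivariant, finite and surjective, hence
flat.
\item The factors $P_i(z,y)$ and $P_j(z',y)$ define a $G'$-invariant morphism
$\widetilde V\to\Sigma_i\times_B\Sigma_j$. On generic fibres over $B$ we get
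$$
  \rho:\widetilde V_K\to C_i\times_K C_j.
$$
\end{enumerate}
\end{construct}

\begin{clm}\label{clm:avoid}
The morphism $\rho$ is dominant, and its image lies in $W_{ij}$.
\end{clm}

\begin{proof}
By Claim \ref{clm:dominant}, $\widetilde V$ dominates $B\times\CP\times\CP$.
The surface $C_i\times_KC_j$ is irreducible and finite over
$\CP_K\times\CP_K$, so $\rho$ is dominant. In particular the $\rho^*\Delta_s$
are effective Cartier divisors.

On the subscheme $\rho^*\Delta=\{z=z'\}$ the matrix $\theta(z)$ is block upper
triangular, with blocks of sizes $i$, $j-i$ and $r-j$. The characteristic
polynomials of the blocks show that the restriction of $\rho$ to this subscheme
factors through the generic fibre of $\Sigma_{ij}$. That fibre is reduced, so
the restriction factors through the scheme $\Delta_0$. Hence
$\rho^*\Delta\leq\rho^*\Delta_0$, and $\rho^*\Delta_s=0$ for $s\geq1$.
\end{proof}

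We call a pair of cuts $i\leq j$ \emph{positive} if it satisfies
(\ref{eq:twozeros}) and $q_{ij}(u)>0$ for some vector $u$ of non-negative
integers with $u_0=0$. Taking $u=(0,1,\ldots,1)$, we see that the last
condition holds whenever
\begin{equation}\label{eq:simple}
  \binom ri>\binom ji\Big(1+\frac{\ell\, i\,(r-j)}2\Big).
\end{equation}

\begin{prop}\label{prop:negative}
Suppose that $(V',G')$ has a positive pair of cuts. Then for every cut $a$ with
$k_a\geq1$ there is a non-zero polynomial $\sigma_a\in\C[V']$ of weight
$\chi_a^{-1}$. The transcendence degree of $\C[V']^{G'}$ over $\C[B]$ is at
least $\sum_a k_a$, the sum being taken over all cuts.
\end{prop}

\begin{proof}
Let $\gamma_a$ be the value of $c_a$ at $\infty\in\CP$. It is a linear form on
$V'$ of weight $\chi_a$. Let $i\leq j$ be a positive pair, let $u$ be as in the
definition, and put $D=\sum_su_s\Delta_s$.

\emph{The case $a=i$.} The divisor $D$ is effective, and $D^2>0$ by Claim
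\ref{clm:intersection}. By Serre duality $h^2(mD)$ is bounded for $m\geq0$, so
by Riemann--Roch $h^0(mD)$ grows quadratically. The number of independent
sections of $\O(mD)$ on the curve $z=\infty$ grows at most linearly. Hence for
large $m$ some non-zero section of $\O(mD)$ vanishes on this curve. Since
$u_0=0$, this section is a non-zero regular function $\varphi$ on $W_{ij}$ that
vanishes along $z=\infty$.

By Claim \ref{clm:avoid}, $\rho^*\varphi$ is a non-zero invariant regular
function on $\widetilde V_K$. Let $f$ be its norm under
$\widetilde V_K\to V^\circ_K$. Then $f$ is a non-zero invariant element of
$$
  \O(V^\circ_K)=K\otimes_{\C[B]}\C[V'].
$$
Over a point where $\gamma_i=0$ there is a point of $\widetilde V_K$ with
$z=\infty$. So $f$ vanishes wherever $\gamma_i$ does, and $\gamma_i$ divides
$f$ in this localization of $\C[V']$. Multiplying $f/\gamma_i$ by a suitable
non-zero element of $\C[B]$ gives $\sigma_i$.

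\emph{The case $a\neq i$.} Apply Construction \ref{constr:rho} to the cuts $a$
and $i$, taken in increasing order. Let $W\subset C_a\times_KC_i$ be the
corresponding open set, and write $z_a,z_i$ for the two maps to $\CP$. The
complement of $W$ is a divisor of positive degree on the fibres of the
projection to $C_i$, so it is relatively ample. The curve
$C_i\cap\{z_i\neq\infty\}$ is affine. Therefore $W\cap\{z_i\neq\infty\}$ is
affine, and it carries a non-zero regular function vanishing along
$z_a=\infty$.

Over the set $\gamma_i\neq0$ we have $z_i\neq\infty$ on $\widetilde V$. Pulling
back, taking the norm, dividing by $\gamma_a$ and clearing denominators as
before, we get a non-zero element of $\C[V'][\gamma_i^{-1}]$ of weight
$\chi_a^{-1}$. Its product with a high power of the invariant
$\gamma_i\sigma_i$ is the required $\sigma_a$.

Finally, the product of $\sigma_a$ with any coefficient of $c_a$ is invariant.
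So the ratios of the other $k_a$ coefficients of $c_a$ to $\gamma_a$ lie in the
fraction field of $\C[V']^{G'}$. By Claim \ref{clm:dominant}, these ratios, for
all cuts together, are algebraically independent over $\C[B]$.
\end{proof}

Up to twisting by a line bundle, the admissible types with distinct degrees are
given by the $\ell^{r-1}$ sequences $(\delta_a)$ in $\{1,\ldots,\ell\}$.

\begin{thm}\label{thm:distinct}
Let $E$ be admissible with distinct degrees. If $(V,G)$ has a positive pair of
cuts, then $R$ has transcendence degree at least $2$ over $R_0$. This applies
in the following cases, where $\delta_a=\ell$ for all indices not mentioned:
\begin{enumerate}
\item $\ell=3$, $r=5$ and $\delta_2=1$;
\item $\ell\geq3$, $r\geq2\ell$ and $\delta_2=\ell-2$;
\item $\ell=2$, $r\geq11$ and $\delta_4=\delta_6=1$.
\end{enumerate}
For fixed $\ell\geq2$, the proportion of the $\ell^{r-1}$ types for which $R$
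is algebraic over $R_0$ decreases to $0$ exponentially in $r$.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{prop:negative} and
(\ref{eq:twozeros}). In cases (1) and (2) we take $i=j=2$, and in case (3) we
take $i=4$, $j=6$. Conditions (\ref{eq:cut}) and (\ref{eq:twozeros}) hold in
each case. In case (1),
$$
  q_{22}(0,u_1,u_2)=-6u_1^2+6u_2^2-36(u_2-u_1)^2,
$$
which equals $30$ at $(u_1,u_2)=(5,6)$. In case (2), inequality
(\ref{eq:simple}) reads $(r-2)(r+1-2\ell)>0$. In case (3) it reads
\begin{equation}\label{eq:eleven}
  \binom r4>60r-345.
\end{equation}
For $r=11$ this is $330>315$. It persists for larger $r$ because
$\binom r3>60$.

For the last statement, suppose that
$$
  (\delta_{i-1},\ldots,\delta_{i+3})=(\ell,\ell-1,\ell,\ell-1,\ell)
$$
for some $6\leq i\leq r-6$. Then $i$ and $j=i+2$ are cuts with $k_i=k_j=1$. The
left side of (\ref{eq:simple}) is at least $\binom r6$, and the right side is
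$O(r^4)$. So the pair is positive once $r$ is large. There are $r/5-O(1)$
disjoint positions for this pattern, and the proportion of sequences avoiding
it in all of them is $(1-\ell^{-5})^{r/5-O(1)}$.
\end{proof}

\section{The invariants in the case of a repeated degree}\label{sec:repeated}

In this section we assume that
\begin{equation}\label{eq:assume}
\begin{gathered}
  \ell=2,\quad r\geq3,\quad \delta_1=0,\quad\delta_2=2,\\
  \delta_a+\delta_{a+1}\geq3\quad(2\leq a\leq r-2).
\end{gathered}
\end{equation}
Then $V^+\subset V$ is the hyperplane $\theta_{31}=0$, and $G^+\subset G$ is
the subgroup $g_{21}=0$. The entry $c_1$ is a quadratic form, and $c_2$ is a
constant.

\begin{clm}\label{clm:slice}
For every character $\chi$ of $G$, restriction identifies the polynomials of
weight $\chi$ on $V$ with those of weight $\chi|_{G^+}$ on $V^+$. In particular
$R=\C[V^+]^{G^+}$.
\end{clm}

\begin{proof}
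The quotient $G/G^+$ is the projective line of $H^0(E(-d_1))=\C^2$, and
$$
  G\times^{G^+}V^+=\{(\theta,[v]):\theta_{31}v_1+\theta_{32}v_2=0\}.
$$
This is the blow-up of $V$ along $\theta_{31}=\theta_{32}=0$, which has the
same regular functions as $V$.
\end{proof}

Let $Z$ be the total space of $\O(2)$, so that $\Sigma_1\subset Z\times B$. Let
$$
  \X=\Hilb^2(\Sigma_1/B)=\{(\xi,P)\in\Hilb^2(Z)\times B:P|_\xi=0\}.
$$
It is projective over $B$. For each $\xi$, the restriction map from
$S_{2r}\oplus yS_{2r-2}$ to $H^0(\xi,\O(2r))$ is onto. So $\X$ is an affine
bundle over $\Hilb^2(Z)$, and is smooth and irreducible. Let $\lambda$ be the
pull-back of $\O(1)$ under $\X\to\Sym^2\CP=\PP(S_2)$. Let
$\Gamma\subset\X$ be the zero divisor of the determinant of the evaluation map
$$
  S_1\to H^0(\xi,\O(1)).
$$

\begin{clm}\label{clm:Gamma}
The scheme $\Gamma$ parameterizes the $(\xi,P)$ with $\xi$ contained in a fibre
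of $Z\to\CP$, and is isomorphic to $\Sigma_2$. The bundle $\O(\Gamma)|_\Gamma$
is trivial, and $\lambda|_\Gamma$ is the pull-back of $\O(2)$ from $\CP$.
\end{clm}

\begin{proof}
Consider a family $\xi$ over a scheme $T$. Locally on $T$, choose an affine
coordinate $t$ on $\CP$ that is regular on $\xi$. The determinant is
$1\wedge t\in\bigwedge^2\O_\xi\cong\O_\xi/\O_T$. It vanishes exactly when
$t\in\O_T$, that is, when $\xi$ lies in the fibre over a point $z\in\CP(T)$. In
that case $\xi$ is cut out in the fibre by a monic quadratic factor of
$P(z,y)$. Hence $\Gamma\cong\Sigma_2$.

On $\Gamma$ the algebra $\O_\xi$ is the pull-back of $\O\oplus\O(-2)$, with
basis $1,y$. So the spaces $H^0(\xi,\O(1))$ form the pull-back of
$\O(1)\oplus\O(-1)$, which has trivial determinant. The last statement holds
because $\Gamma$ maps to $\Sym^2\CP$ by $z\mapsto2z$.
\end{proof}

A subscheme $\xi$ that is not contained in a fibre projects isomorphically to
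$\CP$. It therefore has equations
\begin{equation}\label{eq:xi}
  c=0,\quad y=\alpha,\qquad c\in S_2\setminus\{0\},\quad \alpha\in S_2,
\end{equation}
where $c$ is unique up to a scalar and $\alpha$ is unique modulo $c$.

Fix $P'\in B_3$ whose spectral curve $C\subset Z$ is smooth. Then $C$ is
connected of genus $4$, and $\pi:C\to\CP$ has degree $3$. We embed the surface
$X=\Sym^2C$ in the fibre of $\X$ over $y^{r-3}P'\in B$. By Claim
\ref{clm:Gamma}, the scheme $\Gamma_X=\Gamma\cap X$ parameterizes the quadratic
factors of $P'(z,y)$. Passing to the complementary linear factor shows that it
is the smooth curve
$$
  \Gamma_X=\{\pi^*\pi(p)-p: p\in C\}\cong C.
$$
Its normal bundle in $X$ is trivial. Divisors of this kind on symmetric
products are studied in \cite{Kou}.

\begin{clm}\label{clm:constant}
Every regular function on $X\setminus\Gamma_X$ is constant.
\end{clm}

\begin{proof}
A non-constant function $f$ has a pole of some order $m\geq1$ along
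$\Gamma_X$. As a section of $\O(m\Gamma_X)$, it restricts to a non-zero section
of the trivial bundle on $\Gamma_X$. So its zeros are disjoint from $\Gamma_X$,
and $f$ is a morphism $X\to\CP$ with $f^{-1}(\infty)=\Gamma_X$.

Let $\phi:X\to T$ be its Stein factorization. One fibre of $\phi$ is
$n\Gamma_X$ for some $n\geq1$. The normal bundle of the reduction of a fibre of
multiplicity $n$ has order exactly $n$ \cite[Lemma III.8.3]{BHPV}. Hence $n=1$.

The Albanese variety of $X$ is the Jacobian of $C$, and the image of $\Gamma_X$
is a translate of $-C$, which generates it. Since $\phi$ contracts $\Gamma_X$,
the curve $T$ has genus $0$. For general $p\in C$, the curve $p+C\subset X$
meets $\Gamma_X$ transversally in two points. So $\phi$ restricts to a map
$C\to\CP$ of degree $2$. Together with $\pi$, this maps $C$ birationally onto a
curve of bidegree $(2,3)$ in $\CP\times\CP$. Such a curve has genus at most
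$2$, a contradiction.
\end{proof}

Let $Y\subset V^+$ be the set of fields that vanish outside the upper left
$3\times3$ block, have $c_2=1$, and for which this block has characteristic
polynomial $P'$. Since $P'$ is irreducible, $c_1\neq0$ on $Y$.

\begin{prop}\label{prop:infinite}
\begin{enumerate}
\item Every element of $\C[V^+]^{G^+}$ is constant on $Y$.
\item For some $k\geq1$, the polynomials of weight $\chi_1^k$ on $V^+$ restrict
to an infinite-dimensional space of functions on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
On $V^+$ the form $P(\theta_{11})$ is divisible by $c_1$. So the equations
$c_1=0$, $y=\theta_{11}$ define a morphism
$$
  \psi:V^+\setminus\{c_1=0\}\to\X\setminus\Gamma.
$$
It is $G^+$-invariant, since $G^+$ rescales $c_1$ and changes $\theta_{11}$ by
a multiple of $c_1$.

(1) Let $\widehat X$ be the variety of pairs $(c,\alpha)$ as in (\ref{eq:xi})
such that $c$ divides $P'(\alpha)$. It is a Zariski locally trivial bundle over
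$X\setminus\Gamma_X$. For such a pair write
$$
  P'=(y-\alpha)(y^2+b_1y+b_2)-bc,\qquad b_1\in S_2,\quad b_2,b\in S_4,
$$
and let $\theta(c,\alpha)\in Y$ be the field with upper left block
$$
  \begin{pmatrix}\alpha&0&b\\ c&0&-b_2\\ 0&1&-b_1\end{pmatrix}.
$$
This is a morphism $\widehat X\to Y$, and it shows that
$\psi(Y)=X\setminus\Gamma_X$.

Any $\theta\in Y$ can be conjugated, by a unipotent matrix with entries
$g_{13},g_{23}\in S_2$, to a field with $\theta_{12}=\theta_{22}=0$. This
changes neither the first column nor $c_2$, so the result is
$\theta(c_1,\theta_{11})$. Next, $\diag(\mu^{-1},1,\ldots,1)$ and the
elementary matrix with $g_{12}=t$ preserve $Y$. They replace
$(c_1,\theta_{11})$ by $(\mu c_1,\theta_{11})$ and by $(c_1,\theta_{11}+tc_1)$.
Hence each fibre of $\psi|_Y$ lies in one $G^+$-orbit.

For an invariant $f$, the regular function $f(\theta(c,\alpha))$ on
$\widehat X$ therefore descends to $X\setminus\Gamma_X$. It is constant by
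Claim \ref{clm:constant}, and so $f$ is constant on $Y$.

(2) By Claim \ref{clm:Gamma}, $\Gamma$ is finite over $B\times\CP$ and
$\lambda|_\Gamma$ is pulled back from $\O(2)$. By Serre vanishing we can fix
$k\geq 1$ with $H^1(\Gamma,\lambda^k)=0$. Fix also a trivialization of
$\O(\Gamma)|_\Gamma$. For $m\geq1$ we get exact sequences
\begin{multline*}
  H^0(\X,\lambda^k(m\Gamma))\to H^0(\Gamma,\lambda^k)\\
  \to H^1(\X,\lambda^k((m-1)\Gamma))\to H^1(\X,\lambda^k(m\Gamma))\to0.
\end{multline*}
The groups $H^1$ are finitely generated $\C[B]$-modules, and the maps between
them are surjective. These maps are thus bijective for all large $m$, and then
the first arrow is onto.

For every large $m$ choose $s_m\in H^0(\X,\lambda^k(m\Gamma))$ whose
restriction to $\Gamma$ is the pull-back of a non-zero form in $S_{2k}$. The
curve $\Gamma_X$ dominates $\CP$, so $s_m$ does not vanish identically on it.
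Viewed as a rational section of $\lambda^k$ on $X$, it has a pole of order
exactly $m$ along $\Gamma_X$. Hence the $s_m$ are linearly independent on
$X\setminus\Gamma_X$.

The vector $c_1$ trivializes $\psi^*\lambda^{-1}$. In this trivialization
$\psi^*s_m$ is a regular function of weight $\chi_1^k$ on
$V^+\setminus\{c_1=0\}$. It extends to a polynomial on $V^+$, because the
subspace $c_1=0$ has codimension $3$. These polynomials are linearly
independent on $Y$, since $\psi(Y)=X\setminus\Gamma_X$.
\end{proof}

We can now combine the two constructions.

\begin{thm}\label{thm:notfg}
Let $\ell=2$.
\begin{enumerate}
\item Let $r\geq11$, $\delta_1=0$, $\delta_4=\delta_6=1$, and $\delta_a=2$ for
all other $a$. Then $R=\C[V]^G$ is not Noetherian. In particular it is not
finitely generated.
\item For every admissible $E$ satisfying (\ref{eq:assume}), the ring of
semi-invariants $\C[V]^{[G,G]}$ is not finitely generated.
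\end{enumerate}
\end{thm}

\begin{proof}
(1) Conditions (\ref{eq:assume}) hold, so $R=\C[V^+]^{G^+}$ by Claim
\ref{clm:slice}. Take $k$ as in Proposition \ref{prop:infinite}, and let $M$ be
the $R$-module of polynomials of weight $\chi_1^k$ on $V^+$. If $M$ were
finitely generated, then by part (1) of that proposition its restriction to $Y$
would be finite-dimensional. This contradicts part (2).

By (\ref{eq:eleven}), the cuts $4$ and $6$ of $(V^+,G^+)$ form a positive pair.
The index $1$ is also a cut, with $k_1=2$. Proposition \ref{prop:negative}
gives a non-zero $\sigma_1\in\C[V^+]$ of weight $\chi_1^{-1}$. Then
$\sigma_1^kM$ is an ideal of $R$ isomorphic to $M$, so it is not finitely
generated.

(2) The ring $\C[V]^{[G,G]}$ is graded by the characters of the torus
$G/[G,G]$, with $R$ in degree zero. If it were Noetherian, each graded piece
would be a finitely generated $R$-module. Consider the character
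$$
  \chi(g)=g_{33}^2/(g_{11}g_{22}-g_{12}g_{21}),
$$
which restricts to $\chi_1\chi_2^2$ on $G^+$. By Claim \ref{clm:slice}, the
piece of weight $\chi^k$ is identified with a module containing $c_2^{2k}M$,
with $k$ and $M$ defined as above. Since $c_2=1$ on $Y$, its restriction to $Y$
is infinite-dimensional. So it is not finitely generated over $R$.
\end{proof}

\begin{rk}
\begin{enumerate}
\item The smallest case of Theorem \ref{thm:notfg}(2) is
$E=\O(2)^{\oplus2}\oplus\O$. There $[G,G]=\SL_2\ltimes\mathbf G_a^6$ and
$\dim V=27$.
\item We do not know whether the ranks $5$ and $11$ in Theorem
\ref{thm:intro} are the smallest possible. The examples of infinite generation
have one repeated degree, and we leave open whether $R$ is always finitely
generated when the degrees are distinct.
\end{enumerate}
\end{rk}

\end{document}
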